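\documentclass[runningheads,12pt]{llncs}
\usepackage{amsfonts,amssymb}
\usepackage{mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{etoolbox}
\AtEndEnvironment{proof}{\phantom{}\qed}
\newtheorem{observation}{Observation}
\newcommand{\lmcsi}{\textit{L-MCSI}}
\usepackage[scale=0.82]{geometry}

\begin{document}
\title{A simple algorithm for largest minimum color-spanning intervals
with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Largest minimum color-spanning intervals with two colors}
\institute{}
\maketitle

\begin{abstract}
We revisit a placement problem for imprecise points on the line: one point
has to be chosen from each of $n$ red and blue intervals, so that the shortest
interval containing points of both colors is as long as possible.
Acharyya, Keikha, Saumell and Silveira solved it in $O(n\log^2 n)$ time for
unit intervals. We give a short and elementary proof of their theorem, valid
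for intervals of arbitrary lengths. A breadth-first search answers the
decision version in linear time, and a merge sort guided by this search finds
the optimum. The only external tool is the computation of weighted medians.
If the merge sort is replaced by Cole's parametric sorting, the running time
drops to $O(n\log n)$.
\keywords{Color-spanning interval \and Imprecise points \and Parametric search}
\end{abstract}

\section{Introduction}

A region is \emph{color-spanning} for a set of colored sites if every color
occurs in it. Small color-spanning regions model locations from which every
type of service is close. When each site is only known to lie in a given
range, the size of the smallest such region is uncertain too, and one would
like to know how large it can be. On the real line, this leads to the following
problem of Acharyya, Keikha, Saumell and Silveira~\cite{akss}.

\medskip\noindent
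\textbf{Largest minimum color-spanning interval (\lmcsi):}
The input is a list of $n$ closed intervals, ordered by left endpoint, each
having one of $k$ colors. Select a point from every interval so as to maximize
the length of the shortest interval that contains selected points of all
$k$ colors.
\medskip

The main theorem of~\cite{akss} states that, for $k=2$ and intervals of unit
length, \lmcsi\ can be solved in $O(n\log^2 n)$ time.

\paragraph{Contributions}
We give a simpler proof of this theorem, which also removes the assumption on
the lengths (Theorem~\ref{thm:main}). As in~\cite{akss}, we begin by deciding
whether the two colors can be kept at distance $q$. The key point is that, when
a solution is read from left to right and the color changes, all that matters
for the rest is the color and position of the last point. Moreover, between
two consecutive left endpoints of that color, only the leftmost attainable
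position is useful. This leaves $O(n)$ states, which a queue visits in linear
time, in the same way for every $q$ (Section~\ref{sec:dec}). To find the
optimum, we narrow down the range of $q$ until the order of the endpoints
modulo $q$ no longer changes (Section~\ref{sec:opt}). A standard substitution
in this last step improves the bound to $O(n\log n)$
(Corollary~\ref{cor:cole}).

\paragraph{Related work}
The closest work is~\cite{akss}, which contains the only earlier proof of the
theorem that we know of. It first gives linear-time algorithms, for any $k$,
for inputs where intervals of different colors are disjoint; we neither use nor
reprove these. For the other inputs with two colors, it has three decision
algorithms, for $q$ in $(\frac12,\frac34]$, $(\frac34,1]$ and $(1,2]$. The
first one takes $O(n\log n)$ time and concatenates so-called tabular
subsolutions by means of static and dynamic ray shooting and range searching.
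The optimum is then found by characterizing its possible values and applying
slope selection. Our proof needs no case distinction on $q$, no geometric data
structure, no set of candidate values and no slope selection. We do keep two
ideas from~\cite{akss}: pushing points to the left, so that they lie a multiple
of $q$ away from an endpoint, and reducing the endpoints modulo a value close
to the optimum.

The decision problem can also be read as routing a server between two locations
at distance $q$, with requests that have time windows. Such routing problems,
including those with a bounded number of locations, were studied by
Tsitsiklis~\cite{tsitsiklis}. The uncolored analogue, where all pairs of points
must be far apart, is treated in~\cite{gjst,liwang}. Our optimization is an
instance of Megiddo's parametric search~\cite{megiddo}, and the weighting
argument in Lemma~\ref{lem:batch}, which we prove in full, is due to
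Cole~\cite{cole}.

\subsection{Definitions and notation}

The input intervals are $I_i=[x_i,y_i]$, with $x_1\le\dots\le x_n$. Each is red
or blue, both colors occur, and $\bar c$ is the color other than $c$.
A \emph{realization} picks a \emph{representative} $r_i\in I_i$ for every $i$.
The length of its shortest color-spanning interval is the least distance
between a red and a blue representative. By compactness, this distance attains
a maximum $q^*$ over all realizations. A \emph{solution} for $q>0$ is a
realization where it is at least $q$, so a solution exists if and only if
$q\le q^*$. All algorithms are deterministic and run on the real RAM.

For a color $c$ and $t\in\mathbb{R}\cup\{-\infty\}$, let
\[
L_c(t)=\min\{x_i : I_i \text{ has color } c,\ x_i>t\},\qquad
R_c(t)=\min\{y_i : I_i \text{ has color } c,\ x_i>t\},
\]
where $\min\emptyset=+\infty$. Intuitively, if we stop placing points of color
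$c$ at position $t$, then $R_c(t)$ is the deadline for returning to that color.

\section{Decision problem}\label{sec:dec}

Throughout this section $q>0$ is fixed.

\subsection{Foundations of the algorithm}

\begin{definition}
A \emph{state} is a pair $(c,t)$ of a color and a position
$t\in\mathbb{R}\cup\{-\infty\}$. It is \emph{initial} if $t=-\infty$, and
\emph{final} if $R_c(t)=+\infty$. Its \emph{successors} are the states
$(\bar c,s)$ with $s\in\mathbb{R}$ and
\[
t+q\ \le\ s\ \le\ R_c(t)-q .
\]
A \emph{path} is a sequence of states that begins with an initial state, and in
which every further state is a successor of the preceding one.
\end{definition}

\begin{lemma}\label{lem:path}
There is a solution if and only if some path ends in a final state.
\end{lemma}

\begin{proof}
Given a solution, sort its representatives and split them into maximal runs of
one color, numbered $1,\dots,p+1$. For $1\le j\le p$, let $c_j$ be the color of
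run $j$ and $t_j$ its last position, and put $(c_0,t_0)=(\bar c_1,-\infty)$.
For $1\le j\le p$, we clearly have $t_{j-1}+q\le t_j$. An interval of color
$c_{j-1}$ that starts after $t_{j-1}$ has its representative in run $j+1$ or
later, so its right endpoint is at least $t_j+q$. Hence
$t_j\le R_{c_{j-1}}(t_{j-1})-q$, and $(c_0,t_0),\dots,(c_p,t_p)$ is a path.
Since $t_p$ is the last representative of color $c_p$, no interval of that
color starts after $t_p$. Thus $(c_p,t_p)$ is final.

Conversely, let $(c_0,t_0),\dots,(c_p,t_p)$ be a path ending in a final state.
Put $c_{p+1}=\bar c_p$ and $t_{p+1}=+\infty$. The \emph{zones}
$Z_j=[t_{j-1}+q,\,t_j]$, for $1\le j\le p+1$, are non-empty, appear from left
to right, and are at distance at least $q$ from each other. It therefore
suffices to represent each interval $I_i$, say of color $c$, in a zone $Z_j$
with $c_j=c$. Take the smallest $j\ge1$ with $c_j=c$ and $t_j\ge x_i$. Such an
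index exists: if $c=c_{p+1}$ then $p+1$ qualifies, and otherwise $p$ does,
because $(c_p,t_p)$ is final. Set
\begin{equation}\label{eq:rep}
r_i=\max\{x_i,\ t_{j-1}+q\}\in Z_j .
\end{equation}
If $j=1$, then $r_i=x_i$. If $j\ge2$, then $c_{j-2}=c$ and $t_{j-2}<x_i$, so
$t_{j-1}+q\le R_c(t_{j-2})\le y_i$. In both cases $r_i\in I_i$.
\end{proof}

We say that $(c,t')$ \emph{dominates} $(c,t)$ if $t'\le t<L_c(t')$. In that
case no interval of color $c$ starts in $(t',t]$, so $R_c(t')=R_c(t)$. This
gives:

\begin{observation}\label{obs:dom}
Let $(c,t')$ dominate $(c,t)$. Then every successor of $(c,t)$ is a successor
of $(c,t')$, and if $(c,t)$ is final, so is $(c,t')$.
\end{observation}

\subsection{Algorithm}

Algorithm~\ref{alg:dec} is a breadth-first search that skips dominated states.
It uses a first-in first-out queue $Q$, initially empty, and a \emph{frontier}
$f_c$ for each color. The operation $\texttt{add}(c,s)$ appends $(c,s)$ to $Q$
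and sets $f_c:=L_c(s)$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $\texttt{add}(\mathrm{red},-\infty)$;
       $\texttt{add}(\mathrm{blue},-\infty)$ \label{line:init}
\While{$Q$ is not empty}
  \State remove the oldest state $(c,t)$ from $Q$
  \If{$R_c(t)=+\infty$} return YES \EndIf
  \While{$\max\{t+q,f_{\bar c}\}\le R_c(t)-q$} \label{line:loop}
    \State $\texttt{add}(\bar c,\max\{t+q,f_{\bar c}\})$ \label{line:add}
  \EndWhile
\EndWhile
\State return NO
\end{algorithmic}
\caption{Decision problem for any $q>0$}
\label{alg:dec}
\end{algorithm}

A state added in line~\ref{line:add} lies on or after the old frontier of its
color, and strictly before the new one. This has two consequences. First, the
states of each color enter $Q$, and hence leave it, in increasing order of
position. Second, each execution of line~\ref{line:add} moves a frontier to a
later left endpoint of its color or to $+\infty$, so this line is executed at
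most $n$ times.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:dec} returns YES if and only if there is a solution.
\end{lemma}

\begin{proof}
Line~\ref{line:add} only adds successors of the state being processed. So if
the answer is YES, some path ends in a final state, and Lemma~\ref{lem:path}
gives a solution.

Suppose that the answer is NO. Then every added state has been processed, and
none is final. We show by induction that every state on a path is dominated by
an added state. By Observation~\ref{obs:dom} and Lemma~\ref{lem:path}, it
follows that there is no solution.

The initial states are added and dominate themselves. Let $(\bar c,s)$ be a
later state of a path. By the induction hypothesis and
Observation~\ref{obs:dom}, it is a successor of an added state $(c,t)$. When
the loop in line~\ref{line:loop} ends for $(c,t)$, we have
\[
\max\{t+q,f_{\bar c}\}>R_c(t)-q\ge s\ge t+q ,
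\]
and so $f_{\bar c}>s$. Let $\texttt{add}(\bar c,s')$ be the first call after
which $f_{\bar c}>s$ holds; thus $s<L_{\bar c}(s')$. If this call is in
line~\ref{line:init}, then $s'=-\infty$. Otherwise it was made while processing
$(c,t)$ or an earlier state of color $c$, that is, some $(c,t')$ with
$t'\le t$. Just before the call we had $f_{\bar c}\le s$, so
$s'=\max\{t'+q,f_{\bar c}\}\le s$. In both cases $(\bar c,s')$ dominates
$(\bar c,s)$.
\end{proof}

\subsection{Implementation}

For each color we keep its intervals in an array, in the input order, together
with the suffix minima of their right endpoints. A call $\texttt{add}(c,s)$
advances a pointer in the array of color $c$ to the first interval with
$x_i>s$. There it reads $L_c(s)$ and $R_c(s)$ (both are $+\infty$ if the array
is exhausted), and it stores the latter with the state. The pointers never move
back, so the search takes $O(n)$ time. If each state remembers the state that
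added it, we also obtain the path behind an answer YES. One scan of this path
along each of the two arrays then yields the representatives~\eqref{eq:rep}.
We have shown:

\begin{theorem}\label{thm:dec}
For $k=2$ and any $q>0$, we can find a solution or report that none exists in
$O(n)$ time.
\end{theorem}

\section{Optimization problem}\label{sec:opt}

Let $e_1\le\dots\le e_{2n}$ be the endpoints of all the intervals, and let
$M=n+1$. The position added in line~\ref{line:add} is either an endpoint or an
earlier finite position plus $q$, and this happens at most $n$ times. So it has
the form $e_i+mq$ with an integer $0\le m<n$. Consequently,
Algorithm~\ref{alg:dec} compares finite numbers only by looking at signs
($-$, $0$ or $+$) of expressions
\begin{equation}\label{eq:cmp}
e_i+mq-e_j,\qquad 1\le i,j\le 2n,\quad m\in\{0,\dots,M\}.
\end{equation}

\begin{observation}\label{obs:signs}
If two values of $q$ give the same sign to each expression~\eqref{eq:cmp}, then
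Algorithm~\ref{alg:dec} takes the same branches, and returns the same answer,
for both.
\end{observation}

We maintain an open interval $J=(\ell,u)$ with $0\le\ell\le q^*<u$, starting
with $J=(0,+\infty)$. To \emph{test} a value $v\in J$, we run
Algorithm~\ref{alg:dec} for $v$, and set $\ell:=v$ if the answer is YES and
$u:=v$ otherwise. Testing a value outside $J$ does nothing. An affine function
of $q$ is \emph{resolved} if its sign is constant on $J$; it stays resolved
when $J$ shrinks. Our aim is to resolve all of~\eqref{eq:cmp}. The tool is the
following lemma, which lets many binary searches share their tests.

\begin{lemma}\label{lem:batch}
Consider $O(n)$ binary searches of $O(\log n)$ steps each, where a step
computes an affine function of $q$ in constant time and branches on its sign.
In $O(n\log n)$ time, we can shrink $J$ so that each search has the same result
for all $q\in J$, and find these results.
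\end{lemma}

\begin{proof}
An unfinished search that has made $d$ steps gets weight $2^{-d}$. Its
\emph{root} is the zero of its current function, or $0$ if that function is
constant. In each round, we compute a weighted median $v$ of the roots: the
searches with root at most $v$ carry at least half of the total weight, and so
do those with root at least $v$. This takes linear
time~\cite[Problem~9-2]{clrs}. Then we test $v$. Now $J$ lies on one side of
$v$, so the searches with root outside $J$ carry at least half of the weight.
Their current functions are resolved, and we advance each of these searches by
one step, reading the sign at any point of $J$.

A round takes $O(n)$ time and multiplies the total weight by at most $3/4$.
This weight is $O(n)$ at the start, and at least $2^{-O(\log n)}$ as long as
some search is unfinished. Hence there are $O(\log n)$ rounds.
\end{proof}

\begin{lemma}\label{lem:resolve}
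In $O(n\log^2 n)$ time, we can shrink $J$ so that all
expressions~\eqref{eq:cmp} are resolved.
\end{lemma}

\begin{proof}
After sorting the endpoints, we proceed in three steps.

\emph{Step 1: cut at long gaps.}
We resolve $e_{i+1}-e_i-Mq$ for all $i<2n$, applying Lemma~\ref{lem:batch} to
searches of one step. We cut the list of endpoints into \emph{groups} wherever
the sign is positive. Let $z_i$ be the distance from $e_i$ to the first
endpoint of its group. Then $0\le z_i<2nMq$ for all $q\in J$.

\emph{Step 2: divide by $q$.}
For every $i$, we search for the largest integer $a_i\in[0,2nM]$ with
$z_i-a_iq\ge0$. After one application of Lemma~\ref{lem:batch}, each $a_i$ is
known and is the same for all $q\in J$. The remainder $\rho_i(q)=z_i-a_iq$ is
then an affine function with $0\le\rho_i(q)<q$ on $J$.

\emph{Step 3: sort the remainders.}
We sort $\rho_1(q),\dots,\rho_{2n}(q)$ by bottom-up merge sort, breaking ties
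by index. To merge two lists, each element finds its rank in the other list by
binary search. One level of merges thus consists of at most $2n$ searches, and
is carried out by one application of Lemma~\ref{lem:batch}. After $O(\log n)$
levels we have one order that is valid for all $q\in J$. So each
$\rho_i-\rho_j$ is non-negative throughout $J$ or non-positive throughout $J$.
Since it is affine and $J$ is open, it is resolved.

Steps 1 and 2 take $O(n\log n)$ time, and Step 3 takes $O(n\log^2 n)$ time.
Now consider an expression~\eqref{eq:cmp}, with $q\in J$. If $e_i$ and $e_j$
are in different groups, then $|e_i-e_j|>Mq$, and the sign is that of
$e_i-e_j$. If they are in the same group, then
\[
e_i+mq-e_j=(a_i+m-a_j)\,q+\bigl(\rho_i(q)-\rho_j(q)\bigr),
\qquad |\rho_i(q)-\rho_j(q)|<q .
\]
The sign is that of the integer $a_i+m-a_j$ if this integer is non-zero, and
that of $\rho_i-\rho_j$ otherwise. In every case it is constant on $J$.
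\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
For two colors and intervals of arbitrary lengths, an optimal realization for
\lmcsi\ can be computed in $O(n\log^2 n)$ time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:resolve}. By Observation~\ref{obs:signs},
Algorithm~\ref{alg:dec} gives the same answer for all $q\in J$. This answer is
NO, because $J$ contains the non-empty interval $(q^*,u)$. Hence $q^*\notin J$,
which means that $q^*=\ell$. If $\ell>0$, Theorem~\ref{thm:dec} with $q=\ell$
provides an optimal realization. If $\ell=0$, every realization is optimal.
\end{proof}

Only Step 3 takes more than $O(n\log n)$ time, and it is an ordinary instance
of parametric sorting. Cole~\cite{cole} showed that $N$ items can be sorted
with $O(\log N)$ tests and $O(N\log N)$ further time, provided that each
comparison is settled by locating a single value, computable in constant time,
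with respect to the unknown parameter. Here that value is the root of
$\rho_i-\rho_j$, and a test takes $O(n)$ time. Using Cole's method, which is
based on the AKS sorting network, in place of the merge sort gives:

\begin{corollary}\label{cor:cole}
The running time in Theorem~\ref{thm:main} can be reduced to $O(n\log n)$.
\end{corollary}

\section{Open problems}

The question from~\cite{akss} of handling overlapping intervals with $k>2$
colors is not answered here. Our states rely on the fact that two colors must
alternate, and with more colors a single position does not seem to summarize a
partial solution. For two colors, it would be interesting to know whether the
optimum can be found in linear time when the input is sorted.

\end{document}
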